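\documentclass[11pt, oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Isharp}{I^{\#}}
\newcommand{\CPbar}{\overline{\mathbb{CP}}{}^2}
\newcommand{\ep}{\epsilon}

\numberwithin{equation}{section}

\title[Instanton L-space knots and the blow-up formula]{Surgeries on instanton L-space knots\\ and the blow-up formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lidman, Pinz\'on-Caicedo and Scaduto determined the framed instanton homology of every integral surgery on a knot with a positive instanton L-space surgery. Their argument passes through contact invariants, Stein fillings, and the theorem that such knots are fibered and strongly quasipositive. We give a short proof that uses none of these. The exact triangle and the blow-up formula reduce the calculation to an identity between hyperbolic functions, and the genus enters through the extreme eigenvalues of the surface operator on the zero-surgery.
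\end{abstract}
\maketitle

%-----------------------------------------------------------------
\section{Introduction}

Instanton Floer homology ties Dehn surgery to $SU(2)$ representations of the fundamental group, but it is hard to compute. Kronheimer and Mrowka conjectured that its framed version $\Isharp$ agrees with the Heegaard Floer group $\widehat{HF}$ \cite[Conjecture 7.24]{km}. Knots with L-space surgeries are a natural test, because on the Heegaard Floer side the ranks of their surgeries depend only on the slope and the Seifert genus. This article gives a short proof of the instanton counterpart of that fact for integral slopes.

We use complex coefficients throughout. A rational homology sphere $Y$ is called an \emph{instanton L-space} when $\dim \Isharp(Y)=|H_1(Y;\Z)|$. We write $\C^k_{(i)}$ for a $k$-dimensional space in grading $i\in\Z/2$.

\begin{theorem}[Lidman--Pinz\'on-Caicedo--Scaduto {\cite[Theorem 1.1]{lps}}]\label{main}
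Suppose that $K\subset S^3$ is a knot of genus $g\geq 1$ and that $S^3_r(K)$ is an instanton L-space for some rational $r>0$. For every integer $n$ there is an isomorphism of absolutely $\Z/2$-graded vector spaces
\[
\Isharp(S^3_n(K)) \cong \begin{cases}
\C^{2g-1-n}_{(0)} \oplus \C^{2g-1}_{(1)} & n \leq 0, \\
\C^{2g-1}_{(0)} \oplus \C^{2g-1-n}_{(1)} & 0 \leq n \leq 2g-1, \\
\C^{n}_{(0)} & n \geq 2g-1.
\end{cases}
\]
\end{theorem}

The difficult half of the theorem is the lower bound on the dimension. In \cite{lps} it comes from contact geometry, in three steps. First, $K$ is fibered and strongly quasipositive, by a theorem of Baldwin and Sivek \cite{bs-lspace} which uses the Giroux correspondence. Second, the traces of negative surgeries therefore carry many Stein structures, and the resulting contact invariants are linearly independent \cite{bs-stein}. Third, the mod 2 gradings of these invariants are computed. The extension to rational slopes in \cite{bs-conc} takes the bound $2g-1$ from \cite{bs-lspace, lps}, and so rests on the same steps. Li and Ye point out that this bound can also be reached through their large surgery formula in sutured instanton homology \cite[Remark 1.5]{li-ye}.

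The proof below omits all three steps, and it needs no surgery formula beyond Floer's triangle. The other substantial inputs are the blow-up formula and the fact that the instanton homology of the zero-surgery detects the genus. These hold for all non-trivial knots, and they are already used in the first of the three steps. Since $\Isharp(S^3)$ is one-dimensional, the triangle reduces Theorem~\ref{main} to the following statement, which we prove directly.

\begin{theorem}\label{trace}
Let $K$ be as in Theorem~\ref{main}, and give the trace of $n$-surgery on $K$ either of its two $SO(3)$-bundles. The induced map on framed instanton homology is nonzero if and only if $n\leq 2g-2$.
\end{theorem}

Here is the idea, with the bundles suppressed and with $d=2g-2>0$. The matrix coefficients of the Donaldson series of the $n$-trace form a space $U_n$ of power series in one variable $t$. By the blow-up formula, multiplication by $\cosh t$ or $\sinh t$ takes $U_{n+1}$ into $U_n$. The exact triangle gives a converse: an element of $U_n$ that vanishes at $t=0$ can be divided by $\sinh t$, and the quotient lies in $U_{n+1}$. The L-space hypothesis puts $e^{dt}$ and $e^{-dt}$ in $U_0$. Going up one slope and back down, we find that $U_0$ contains
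\begin{equation}\label{eq:identity}
2\cosh t\cdot\frac{\sinh (dt)}{\sinh t}=e^{dt}+2e^{(d-2)t}+2e^{(d-4)t}+\cdots+2e^{-(d-2)t}+e^{-dt}.
\end{equation}
The space $U_0$ is closed under differentiation, so it contains each term on the right, and hence $\sinh^d t$. Dividing $d$ times gives $1\in U_d$, so the $d$-trace induces a nonzero map.

The closest earlier argument is that of Baldwin and Sivek in \cite[Section 7]{bs-lspace}. They combine the triangle with the blow-up formula to show that the $0$-trace of an L-space knot reaches the top eigenspace, and they deduce fiberedness. Lemmas~\ref{maps} and~\ref{extreme} recast their idea in terms of power series. They later showed that the slope at which the trace maps begin to vanish, when it is positive, counts the eigenspaces reached by the $0$-trace \cite[Section 4]{bs-conc2}. The step that appears to be new is Proposition~\ref{fill}, which uses both bundles and \eqref{eq:identity} to pass from the extreme eigenspaces to all of them. This step replaces the contact geometry. The use of a cable to handle genus one is adapted from \cite[Proposition 5]{bs-hf}.

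\subsection*{Organization}
Section~\ref{sec:background} states the results from gauge theory that we quote. Section~\ref{sec:series} introduces the spaces $U_n$ for an arbitrary non-trivial knot. The L-space hypothesis is put to use in Section~\ref{sec:proof}, where both theorems are proved. Section~\ref{sec:example} follows the argument through for one knot.

%-----------------------------------------------------------------
\section{Background on Instanton Homology}\label{sec:background}

General references for this section are \cite{donaldson}, \cite[Section 7]{scaduto} and \cite{bs-lspace}.

\subsection{Framed instanton homology}\label{sec:framed}
Let $Y$ be a closed, connected, oriented 3-manifold containing a multicurve $\lambda$. The union of $\lambda$ and a circle factor of $T^3$ specifies an admissible bundle on $Y\# T^3$. The group $\Isharp(Y,\lambda)$ is the subspace of its instanton homology on which the point class acts by $2$. It is finite-dimensional and has an absolute $\Z/2$-grading, which lifts to a relative $\Z/4$-grading. We omit $\lambda$ when it is zero in mod 2 homology. We have $\Isharp(S^3)=\C$, and by \cite[Corollary 1.4]{scaduto},
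\begin{equation}\label{eq:euler}
\chi\big(\Isharp(S^3_n(K))\big)=|n| \qquad\text{for all } n\in\Z.
\end{equation}

A cobordism of pairs $(W,\omega):(Y_0,\lambda_0)\to (Y_1,\lambda_1)$ induces a linear map $\Isharp(W,\omega)$, defined up to sign, of mod 2 degree
\begin{equation}\label{eq:degree}
\tfrac12\big(\chi(W)+\sigma(W)+b_1(Y_1)-b_1(Y_0)\big).
\end{equation}
The surface $\omega$ serves only to specify a bundle. Two surfaces with the same class in $H_2(W,\partial W;\Z/2)$ give isomorphic $SO(3)$-bundles. An isomorphism identifies the $\Z/2$-graded groups at the ends. Up to an overall sign, it also identifies the cobordism maps and the series of Section~\ref{sec:blowup}.

\subsection{The surgery exact triangle}
We use Floer's triangle \cite{floer} in the form established in \cite[Sections 3 and 7.5]{scaduto}. The surfaces are written out in \cite[Section 3]{bs-conc2}.

\begin{theorem}\label{triangle}
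Let $J\subset Y$ be a framed knot with meridian $m$, and let $\lambda$ be a multicurve in its exterior. There is an exact sequence
\[
\cdots\to\Isharp(Y,\lambda)\to \Isharp(Y_0(J),\lambda\cup m)\to \Isharp(Y_1(J),\lambda)\to\Isharp(Y,\lambda)\to\cdots.
\]
The map out of $\Isharp(Y,\lambda)$ is induced by a 2-handle attached along $J$, and the next map by a $(-1)$-framed 2-handle attached along a meridian of $J$. In both cases the surface is the cylinder on the incoming multicurve together with the cocore of the handle.
\end{theorem}

\begin{proposition}\label{large}
If a non-trivial knot $K\subset S^3$ has an instanton L-space surgery of rational slope $r>0$, then $S^3_N(K)$ is an instanton L-space for all sufficiently large integers $N$.
\end{proposition}

For integral $r$ this is immediate: by the triangle, raising the slope by one raises the dimension by at most one, and \eqref{eq:euler} forces equality. For non-integral $r$ we quote \cite[Theorem 4.20]{bs-stein}. The statement also follows from \cite[Theorem 1.1]{bs-conc}, and it says nothing about the genus.

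\subsection{The blow-up formula}\label{sec:blowup}
Let $(X,\nu)$ be a cobordism from $(S^3,\emptyset)$ to $(Y,\lambda)$ with $b_1(X)=0$, and let $h\in H_2(X;\Z)$. Cutting down the instanton moduli spaces by $k$ copies of Donaldson's class $\mu(h)$ gives a relative invariant $q_{X,\nu}(h^k)\in\Isharp(Y,\lambda)$. The normalized \emph{Donaldson series} is the formal power series
\[
D_{X,\nu}(h)=e^{-(h\cdot h)t^2/2}\sum_{k\geq 0} q_{X,\nu}(h^k)\frac{t^k}{k!}\ \in\ \Isharp(Y,\lambda)[[t]].
\]
Its constant term is $\Isharp(X,\nu)(1)$. We need two instances of the gluing law. If $(W,\omega)$ is a cobordism out of $(Y,\lambda)$, then
\begin{equation}\label{eq:glue}
\Isharp(W,\omega)\,D_{X,\nu}(h)=\pm D_{X\cup W,\,\nu\cup\omega}(h).
\end{equation}
A closed oriented surface $R\subset Y$ defines an operator $\mu(R)$ on $\Isharp(Y,\lambda)$ of degree $2$ mod $4$, and if $R$ represents $h$, then
\begin{equation}\label{eq:boundary}
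D_{X,\nu}(h)=e^{t\mu(R)}\,\Isharp(X,\nu)(1).
\end{equation}

The next result is Fintushel and Stern's blow-up formula \cite{fs} with the point class set equal to $2$. For $\Isharp$ it is recorded, one exponential at a time, in \cite[Theorem 1.16(4)]{bs-lspace}.

\begin{theorem}\label{blowup}
If $E$ is the exceptional sphere in $\widetilde X=X\#\CPbar$, then
\[
D_{\widetilde X,\nu}(h-E)=\pm\cosh t\cdot D_{X,\nu}(h),\qquad
D_{\widetilde X,\nu\cup E}(h-E)=\pm\sinh t\cdot D_{X,\nu}(h).
\]
\end{theorem}

\subsection{The zero-surgery and the genus}

\begin{theorem}\label{spectrum}
Let $K\subset S^3$ be any knot of genus $g\geq1$, with meridian $m$, and let $\Sigma\subset S^3_0(K)$ be a capped-off Seifert surface of genus $g$.
\begin{enumerate}
\item[(a)] For any $\lambda$, the eigenvalues of $\mu(\Sigma)$ on $\Isharp(S^3_0(K),\lambda)$ are integers of absolute value at most $2g-2$.
\item[(b)] Both $2g-2$ and $2-2g$ are eigenvalues of $\mu(\Sigma)$ on the odd part of $\Isharp(S^3_0(K),m)$.
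\end{enumerate}
\end{theorem}

Part (a) is \cite[Proposition 7.5]{km}, which builds on \cite{munoz}. Part (b) is the framed form of Kronheimer and Mrowka's non-vanishing theorem \cite[Theorem 7.21]{km}. For the eigenvalue $2g-2$ it is the inequality in \cite[Theorem 1.17]{bs-lspace}; we do not use the part of that theorem concerning fibered knots. The eigenvalue $2-2g$ then occurs as well, because $\mu(\Sigma)$ interchanges the two odd $\Z/4$-gradings and so has symmetric spectrum on their sum.

%-----------------------------------------------------------------
\section{The Donaldson Series of a Surgery Trace}\label{sec:series}

In this section $K\subset S^3$ is any knot of genus $g\geq 1$, and $d=2g-2$.

\subsection{The series and its coefficients}
Let $X_n:S^3\to S^3_n(K)$ be the trace of $n$-surgery. A Seifert surface capped off by the core of the handle gives a generator $\Sigma_n$ of $H_2(X_n;\Z)$. The cocore $C_n$ meets $\Sigma_n$ once, and its boundary is a meridian $m$ of $K$. The two bundles on $X_n$ are specified by the surfaces $\ep C_n$ with $\ep\in\{0,1\}$. We always read $\ep$ modulo 2.

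\begin{definition}
Set $V_n^\ep=\Isharp(S^3_n(K),\ep m)$ and $x_n^\ep(t)=D_{X_n,\ep C_n}(\Sigma_n)\in V_n^\ep[[t]]$, and let
\[
U_n^\ep=\big\{\,\varphi(x_n^\ep(t)) \ :\ \varphi\in (V_n^\ep)^*\,\big\}\ \subset\ \C[[t]].
\]
\end{definition}

The trace maps of Theorem~\ref{trace} send $1$ to $x_n^\ep(0)$. Note that $V_n^\ep\cong\Isharp(S^3_n(K))$ whenever $\ep$ is even or $n$ is odd. In particular, this holds for $\ep=n$.

\begin{lemma}\label{maps}
For all $n$ and $\ep$ there are linear maps $A:V_n^\ep\to V_{n+1}^{\ep+1}$ and $B:V_n^\ep\to V_{n+1}^{\ep}$ with
\[
A\,x_n^\ep(t)=\sinh t\cdot x_{n+1}^{\ep+1}(t),\qquad B\,x_n^\ep(t)=\cosh t\cdot x_{n+1}^{\ep}(t).
\]
The kernel of $A$ is spanned by $x_n^\ep(0)$, and $A$ preserves the $\Z/2$-grading if $n\geq 0$. Moreover,
\begin{equation}\label{eq:step}
\dim V_{n+1}^{\ep+1}=\begin{cases}\dim V_n^\ep-1 & \text{if } x_n^\ep(0)\neq 0,\\ \dim V_n^\ep+1 & \text{if } x_n^\ep(0)= 0.\end{cases}
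\end{equation}
\end{lemma}

\begin{proof}
Let $W:S^3_n(K)\to S^3_{n+1}(K)$ be given by a $(-1)$-framed 2-handle along a meridian parallel to $m$, and let $C'$ be its cocore. The core of this handle and a parallel copy of $C_n$ form a sphere $E$ of square $-1$. Blowing it down gives
\[
X_n\cup W\cong X_{n+1}\#\CPbar,\qquad \Sigma_n=\Sigma_{n+1}-E.
\]
For $\delta\in\{0,1\}$ let $\omega_\delta=(\ep m\times[0,1])\cup\delta C'\subset W$. Modulo 2, the surface $\ep C_n\cup\omega_\delta$ has intersection number $\ep$ with $\Sigma_n$ and $\delta$ with $E$, hence $\ep+\delta$ with $\Sigma_{n+1}$. It therefore specifies the same bundle as $(\ep+\delta)C_{n+1}\cup\delta E$, and this identifies the target of $\Isharp(W,\omega_\delta)$ with $V_{n+1}^{\ep+\delta}$. By \eqref{eq:glue} and Theorem~\ref{blowup}, the two identities hold for $A=\pm\Isharp(W,\omega_1)$ and $B=\pm\Isharp(W,\omega_0)$ with suitable signs.

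Theorem~\ref{triangle}, applied to the $n$-framed knot $K$ with $\lambda=(\ep+1)m$, is the exact sequence
\[
\cdots\to\C\xrightarrow{\ 1\mapsto x_n^\ep(0)\ }V_n^\ep\xrightarrow{\ A\ }V_{n+1}^{\ep+1}\to\C\to\cdots.
\]
This gives the kernel of $A$ and \eqref{eq:step}. Finally, $\chi(W)=1$. If $n>0$, then $\sigma(W)=-1$ and both ends have $b_1=0$. If $n=0$, then $\sigma(W)=0$ and $b_1$ drops by one. In both cases \eqref{eq:degree} vanishes.
\end{proof}

Let $P\subset\C[[t]]$ be the span of the linearly independent series $t^ke^{jt}$, for integers $k\geq0$ and $|j|\leq d$.

\begin{lemma}\label{rules}
For all $n$ and $\ep$:
\begin{enumerate}
\item[(a)] $\cosh t\cdot U_{n+1}^\ep\subset U_n^\ep$;
\item[(b)] $\sinh t\cdot U_{n+1}^{\ep+1}=\{f\in U_n^\ep : f(0)=0\}$;
\item[(c)] $U_0^\ep$ is closed under differentiation and is contained in $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), compose functionals with $B$. For (b), a functional $\varphi$ vanishes on $x_n^\ep(0)$ exactly when it vanishes on $\ker A$, that is, when $\varphi=\psi\circ A$ for some $\psi$. In that case $\varphi(x_n^\ep(t))=\sinh t\cdot\psi(x_{n+1}^{\ep+1}(t))$.

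For (c), equation \eqref{eq:boundary} says that $x_0^\ep(t)=e^{t\mu(\Sigma)}x_0^\ep(0)$. Differentiation therefore replaces $\varphi$ by $\varphi\circ\mu(\Sigma)$. The matrix entries of $e^{t\mu(\Sigma)}$ lie in $P$ by Theorem~\ref{spectrum}(a).
\end{proof}

\subsection{Vanishing and non-vanishing}
The next two propositions use only Lemma~\ref{rules}. The first is usually deduced from the adjunction inequality.

\begin{proposition}\label{vanish}
If $n>d$, then $x_n^\ep(t)=0$ for both values of $\ep$.
\end{proposition}

\begin{proof}
Since $e^{\pm t}=\cosh t\pm\sinh t$, parts (a) and (b) show that multiplication by $e^{\pm t}$ takes $U_{k+1}^0+U_{k+1}^1$ into $U_k^0+U_k^1$. Suppose $n\geq0$ and $0\neq f\in U_n^\ep$. By (c), both $p=e^{-nt}f$ and $e^{2nt}p=e^{nt}f$ lie in $P$. Any exponent $j$ occurring in $p$ then satisfies $-d\leq j$ and $j+2n\leq d$. Hence $n\leq d$.
\end{proof}

\begin{proposition}\label{fill}
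If $g\geq2$ and $\sinh(dt)\in U_0^1$, then $x_d^\ep(0)\neq0$ for both values of $\ep$.
\end{proposition}

\begin{proof}
Suppose that $\sinh(dt)\in U_0^\ep$. Then $\sinh(dt)/\sinh t\in U_1^{\ep+1}$ by (b). By (a), the space $U_0^{\ep+1}$ contains
\[
2\cosh t\cdot\frac{\sinh(dt)}{\sinh t}=(e^t+e^{-t})\big(e^{(d-1)t}+e^{(d-3)t}+\cdots+e^{-(d-1)t}\big).
\]
As $d>0$, every $e^{jt}$ with $j$ even and $|j|\leq d$ appears here with a positive coefficient. These exponentials are eigenvectors of differentiation with distinct eigenvalues, so by (c) each of them lies in $U_0^{\ep+1}$. In particular, $\sinh(dt)\in U_0^{\ep+1}$.

Apply this first with $\ep=1$ and then with $\ep=0$. We find that both $U_0^0$ and $U_0^1$ contain all of these exponentials, and so both contain $\sinh^d t$. Using (b) $d$ times shows that both $U_d^0$ and $U_d^1$ contain the constant series $1$. Thus neither $x_d^0(0)$ nor $x_d^1(0)$ is zero.
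\end{proof}

%-----------------------------------------------------------------
\section{Proof of Theorem~\ref{main}}\label{sec:proof}

From now on $K$ has a positive instanton L-space surgery. By Proposition~\ref{vanish} and \eqref{eq:step} with $\ep=n$, the difference $\dim\Isharp(S^3_n(K))-n$ is constant for $n\geq 2g-1$. It is zero for large $n$ by Proposition~\ref{large}. Therefore
\begin{equation}\label{eq:lspace}
\dim\Isharp(S^3_n(K))=n\qquad\text{for all } n\geq 2g-1.
\end{equation}

\begin{lemma}\label{extreme}
The space $U_0^1$ contains $e^{dt}$ and $e^{-dt}$.
\end{lemma}

\begin{proof}
We claim that for $0\leq n\leq 2g-1$, a functional $\varphi$ with $\varphi(x_n^\ep(t))=0$ vanishes on the odd part of $V_n^\ep$. The integer $2g-1$ is odd, so $V_{2g-1}^\ep\cong\Isharp(S^3_{2g-1}(K))$, and this has no odd part by \eqref{eq:euler} and \eqref{eq:lspace}. Now argue by downward induction on $n$. If $\varphi(x_n^\ep(t))=0$, then $\varphi$ vanishes on $\ker A$, so $\varphi=\psi\circ A$ and $\sinh t\cdot\psi(x_{n+1}^{\ep+1}(t))=0$. By induction $\psi$ vanishes on the odd part of $V_{n+1}^{\ep+1}$. Since $A$ preserves the grading, the claim follows.

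By Theorem~\ref{spectrum}(b), for either sign there is a functional $\varphi$ on $V_0^1$, nonzero on the odd part, with $\varphi\circ\mu(\Sigma)=\pm d\cdot\varphi$. Then \eqref{eq:boundary} gives $\varphi(x_0^1(t))=c\,e^{\pm dt}$ for a constant $c$, and the claim shows that $c\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{trace}]
Proposition~\ref{vanish} covers $n>d$. Since $Bx_n^\ep(0)=x_{n+1}^\ep(0)$, it remains only to show that $x_d^\ep(0)\neq0$ for both values of $\ep$. For $g\geq2$ this follows from Lemma~\ref{extreme} and Proposition~\ref{fill}.

Let $g=1$, so that $d=0$. Lemma~\ref{extreme} gives $x_0^1(0)\neq0$. Suppose that $x_0^0(0)=0$. Then \eqref{eq:step} and \eqref{eq:lspace} give $\Isharp(S^3_0(K))=0$. For $q\geq 0$, apply Theorem~\ref{triangle} to the core of the surgery in the homology sphere $S^3_{1/q}(K)$, with its Seifert framing and with $\lambda$ its meridian. The other two manifolds in the triangle are $S^3_0(K)$ and $S^3_{1/(q+1)}(K)$, and all three multicurves are zero in mod 2 homology. Hence
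\[
\C=\Isharp(S^3)\cong\Isharp(S^3_{1}(K))\cong\Isharp(S^3_{1/2}(K))\cong\Isharp(S^3_{1/3}(K))\cong\Isharp(S^3_{1/4}(K)).
\]
Let $K'$ be the cable of $K$ that winds twice longitudinally and once meridionally. It has genus two \cite{schubert}, and $S^3_1(K')\cong S^3_{1/4}(K)$ by \cite[Corollary 7.3]{gordon}. So $S^3_1(K')$ is an instanton L-space. By the case already proved, the maps induced by the $1$-trace of $K'$ are nonzero. Then \eqref{eq:step} gives $\Isharp(S^3_2(K'))=0$, which contradicts \eqref{eq:euler}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{trace} and \eqref{eq:step} with $\ep=n$, we have $\dim\Isharp(S^3_n(K))=\dim\Isharp(S^3_{n+1}(K))+1$ for all $n\leq 2g-2$. Together with \eqref{eq:lspace}, this gives
\[
\dim\Isharp(S^3_n(K))=2g-1+|n-(2g-1)|\qquad\text{for all } n\in\Z.
\]
This is the sum of the dimensions in gradings $0$ and $1$. Their difference is $|n|$ by \eqref{eq:euler}, and the three cases of the theorem follow.
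\end{proof}

%-----------------------------------------------------------------
\section{An Example}\label{sec:example}

The torus knot $T_{2,5}$ has genus two and a positive lens space surgery, so Lemma~\ref{extreme} gives $\sinh 2t\in U_0^1$. Dividing by $\sinh t$ gives $\cosh t\in U_1^0$, and multiplying by $\cosh t$ gives $\cosh^2t\in U_0^0$. The second derivative of $\cosh^2 t$ is $2\cosh^2t+2\sinh^2t$, so $\sinh^2t\in U_0^0$ as well. Two more divisions give $1\in U_2^0$. Thus the $2$-trace induces a nonzero map, and $S^3_2(T_{2,5})$ is not an instanton L-space. For $n=0,1,2,3,4$, the dimensions of $\Isharp(S^3_n(T_{2,5}))$ are $6,5,4,3,4$.

\end{document}
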